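# Category O in infinite rank by induction from the Borel subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and Penkov computed the extensions between Verma modules and simple modules in category **O** for a root-reductive Lie algebra with a Dynkin Borel subalgebra. We deduce their theorem from two adjunctions of exact functors, without projective objects, Serre quotients or Lie algebra cohomology. The argument also proves Nampaisarn's conjecture in the category for which it was originally posed. Induction from the Borel subalgebra likewise gives a short proof of their extension fullness theorem, in a stronger form, and a proof of Ringel self-duality that does not use the semiregular bimodule.

## 1. Statements

### Setting

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a root-reductive Lie algebra with a Dynkin Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n^+$. Thus $\mathfrak n^+$ and $\mathfrak n^-$ are generated by elements $e_i$ and $f_i$ ($i\in I$) of weights $\alpha_i$ and $-\alpha_i$. The simple roots $\alpha_i$ are linearly independent, and
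$$[e_i,f_j]=\delta_{ij}h_i,\qquad \alpha_i(h_i)=2 .$$
Fix $\rho\in\mathfrak h^*$ with $\rho(h_i)=1$ for all $i$. Put $\mathfrak b^-=\mathfrak h\oplus\mathfrak n^-$ and $N=U(\mathfrak n^-)$.

Write $\mu\le\lambda$ if $\lambda-\mu\in\sum_i\mathbb Z_{\ge0}\alpha_i$. By linear independence, intervals $[\mu,\lambda]$ are finite and $U(\mathfrak n^\pm)$ have finite-dimensional weight spaces. An *ideal* is a downward closed set $K\subset\mathfrak h^*$. It is *upper finite* if each of its elements lies below only finitely many of its elements.

We use the following categories.

- $\mathbf C$ consists of all weight $\mathfrak g$-modules.
- $\mathbf O\subset\mathbf C$ consists of the locally $\mathfrak b$-finite modules, meaning that $\dim U(\mathfrak b)v<\infty$ for every vector $v$.
- $\bar{\mathcal O}\subset\mathbf O$ consists of the modules with finite-dimensional weight spaces.
- $\mathbf B$ consists of all locally finite weight $\mathfrak b$-modules.

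For a category $\mathcal A$ of weight modules and $\Omega\subset\mathfrak h^*$, let $\mathcal A[\Omega]$ be the full subcategory of modules with all weights in $\Omega$.

As in [CP], $\operatorname{Ext}^d_{\mathcal A}(X,Y)$ means $\operatorname{Hom}(X,Y[d])$ in the derived category of $\mathcal A$; this is Yoneda Ext. An abelian subcategory is *extension full* if its inclusion induces isomorphisms on all Ext groups.

Let $\Delta(\lambda)$ be the Verma module, $L(\lambda)$ its simple quotient, and $\nabla(\lambda)=\Delta(\lambda)^\vee$. Here $\vee$ is the usual weight-preserving duality on modules with finite-dimensional weight spaces. Let $\mathcal F^\Delta$ and $\mathcal F^\nabla$ be the exact categories of weight modules with a finite filtration by Verma modules and by dual Verma modules, respectively.

For finite $J\subset I$, put $Q_J=\sum_{j\in J}\mathbb Z\alpha_j$. Let $\mathfrak g_J$ be the sum of $\mathfrak h$ and the root spaces with roots in $Q_J$. It is the direct sum of its centre and a finite-dimensional semisimple Lie algebra. The subalgebras $\mathfrak g_n$ of [CP, §§4–5] are of this form. We have $\mathfrak b=\mathfrak b_J\oplus\mathfrak u$, where $\mathfrak b_J=\mathfrak b\cap\mathfrak g_J$ and $\mathfrak u$ is the Lie ideal of $\mathfrak b$ spanned by the remaining positive root spaces.

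A subscript $J$ refers to $\mathfrak g_J$. The finitely generated modules in $\mathbf O_J$ form the classical BGG category $\mathcal O_J$.

### Results

**Theorem A (main theorem).** *If $\lambda-\mu\in Q_J$, then for all $d\ge0$,*
$$\operatorname{Ext}^d_{\mathbf O}(\Delta(\mu),L(\lambda))\cong\operatorname{Ext}^d_{\mathcal O_J}(\Delta_J(\mu),L_J(\lambda)).$$
*The same holds with $\Delta(\lambda),\Delta_J(\lambda)$ in place of $L(\lambda),L_J(\lambda)$. In both statements $\mathbf O$ may be replaced by $\bar{\mathcal O}$.*

We also prove the three structural theorems announced with it in the abstract of [CP]. The four proofs are independent of one another and share only Section 2.

**Theorem B (extension fullness).** *Let $K$ be an ideal.*

1. *$\mathbf O[K]$ is extension full in $\mathbf O$, and $\mathbf C[K]$ is extension full in $\mathbf C$.*
2. *If $K$ is upper finite, then $\mathbf O[K]=\mathbf C[K]$, and $\bar{\mathcal O}[K]$ is extension full in $\mathbf O[K]$.*

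**Theorem C (Ringel self-duality).** *There is an equivalence of exact categories $\mathcal F^\Delta\to\mathcal F^\nabla$ sending $\Delta(\lambda)$ to $\nabla(-\lambda-2\rho)$ for every $\lambda\in\mathfrak h^*$.*

**Theorem D (Serre subquotients).** *Let $\Lambda=\lambda+Q_J$, and let $K$ be the ideal generated by $\Lambda$. Parabolic induction gives an equivalence $\mathbf O_J[\Lambda]\to\mathbf O[K]/\mathbf O[K\setminus\Lambda]$ sending $\Delta_J(\mu)$ to $\Delta(\mu)$. Its inverse is $M\mapsto M_\Lambda=\bigoplus_{\nu\in\Lambda}M_\nu$.*

### Previous work and what is new

Nampaisarn [N1, N2] introduced $\bar{\mathcal O}$. He conjectured that its extensions between Verma modules and simple modules are given by Kazhdan–Lusztig polynomials [N1, Conjecture 8.17]. Chen and Lam [CL] proved analogues of Theorem A in certain parabolic categories. Brundan and Stroppel [BS] developed a general theory of semi-infinite highest weight categories and their Ringel duals. In the present generality, the best results and the only proofs I know are those of Coulembier and Penkov.

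**Theorem A** for $\mathbf O$ is [CP, Theorem 5.2.1 and Lemma 5.2.3]. Their proof has four main ingredients:

- projective objects with Verma flags in truncated categories (4.2.1);
- extension fullness of these truncations (4.6.1);
- a comparison of Ext groups with those of a Serre quotient (4.7.1);
- the equivalence with finite rank (5.1.2).

Their alternative description by $\mathfrak n^+$-cohomology (4.6.5) also depends on extension fullness. The proof below needs none of these. It identifies both sides with one Ext group of $\mathfrak b$-modules with weights in $[\mu,\lambda]$. The statement for $\bar{\mathcal O}$, which gives Nampaisarn's original conjecture, was left open in [CP, §5.2].

**Theorem B** strengthens [CP, Theorem 4.6.1]. There $K$ is always upper finite, and the assertion about $\bar{\mathcal O}[K]$ requires the first argument of Ext to be in $\mathcal F^\Delta$ or the second to be in $\mathcal F^\nabla$.

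**Theorem C** is [CP, Proposition 7.3.1]. Its proof there extends the semiregular bimodule of Arkhipov [A] and Soergel [S] to infinite rank, and refers to [S] for the calculation that the two actions commute. Brundan [B] takes the same route for superalgebras. We instead define the dual module directly and check one commutator.

**Theorem D** is [CP, Theorem 5.1.2]. Its original proof is already short, and we include a proof only for completeness. We do not revisit the graded results of [CP, §5.3].

The tools are classical. Lemma 1 is the Eckmann–Shapiro lemma, and truncating $\mathfrak b$-modules before inducing goes back to [BGG]. Dimension shifting is a standard way to prove extension fullness; see [CM]. The shape of the duality in Theorem C is suggested by [S]. No result of [CP] is used in the proofs.

## 2. Adjunctions

**Lemma 1.** *Let $F:\mathcal B\to\mathcal A$ be left adjoint to $G:\mathcal A\to\mathcal B$, where both are exact functors of abelian categories. Applying $G$ and composing with the unit gives isomorphisms*
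$$\operatorname{Ext}^d_{\mathcal A}(FX,Y)\cong\operatorname{Ext}^d_{\mathcal B}(X,GY).$$

*Proof.* Exact functors act termwise on derived categories. So do the unit and counit, and they still satisfy the triangle identities. Hence $F$ and $G$ remain adjoint on derived categories. ∎

**Lemma 2.** *Let $\mathcal B$ be a full subcategory of weight $\mathfrak b$-modules closed under finite sums and subquotients. For every ideal $K$, the category $\mathcal B[K]$ is extension full in $\mathcal B$.*

*Proof.* Since $\mathfrak b$ does not lower weights, $\bigoplus_{\nu\notin K}V_\nu$ is a submodule of any $V\in\mathcal B$. Taking the quotient by it is an exact functor, left adjoint to the inclusion of $\mathcal B[K]$. The unit is the identity on $\mathcal B[K]$. Apply Lemma 1. ∎

For a weight $\mathfrak b$-module $V$, put
$$\operatorname{Ind}V=U(\mathfrak g)\otimes_{U(\mathfrak b)}V=N\otimes V.$$
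This functor is exact and left adjoint to restriction, and $\operatorname{Ind}\Bbbk_\mu=\Delta(\mu)$. If the weights of $V$ lie in an ideal, so do those of $\operatorname{Ind}V$.

For $M\in\mathbf C$, the subspace $M_{\ge\mu}=\bigoplus_{\nu\ge\mu}M_\nu$ is a $\mathfrak b$-submodule. It is finite-dimensional when $M$ is a Verma module, and hence whenever $M\in\mathcal F^\Delta$. Therefore $\mathcal F^\Delta\subset\bar{\mathcal O}$.

A finite-dimensional $V$ is filtered by modules $\Bbbk_\nu$, so $\operatorname{Ind}V\in\mathcal F^\Delta$. Taking unions shows that $\operatorname{Ind}$ maps $\mathbf B$ to $\mathbf O$.

## 3. Proof of Theorem A

Let $M$ be $L(\lambda)$ or $\Delta(\lambda)$, with highest weight vector $v$. Let $M_J$ be $L_J(\lambda)$ or $\Delta_J(\lambda)$, respectively.

**Step 1: pass to an interval.** Let $\mathbf B[{\ge}\mu]$ and $\mathbf B[\mu,\lambda]$ consist of the modules in $\mathbf B$ with all weights $\ge\mu$ and with all weights in $[\mu,\lambda]$, respectively. The exact functor $\operatorname{Ind}:\mathbf B[{\ge}\mu]\to\mathbf O$ has the exact right adjoint $X\mapsto X_{\ge\mu}$. If $\mu\le\lambda$, Lemmas 1 and 2 therefore give
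$$\operatorname{Ext}^d_{\mathbf O}(\Delta(\mu),M)\cong\operatorname{Ext}^d_{\mathbf B[\ge\mu]}(\Bbbk_\mu,M_{\ge\mu})\cong\operatorname{Ext}^d_{\mathbf B[\mu,\lambda]}(\Bbbk_\mu,M_{\ge\mu}).\tag{1}$$
If $\mu\not\le\lambda$, then $M_{\ge\mu}=0$, and the first isomorphism shows that the group on the left vanishes. All this applies equally to $\mathfrak g_J$ and $M_J$.

**Step 2: the right side of (1) is the same for $\mathfrak g$ and $\mathfrak g_J$.** Since $\lambda-\mu\in Q_J$, the interval $[\mu,\lambda]$ lies in $\lambda+Q_J$ and is the same for both algebras. In particular $\mathfrak u$ kills every module in $\mathbf B[\mu,\lambda]$. Thus $\mathbf B[\mu,\lambda]=\mathbf B_J[\mu,\lambda]$.

The weight spaces of $M$ with weights in $\lambda+Q_J$ form the highest weight $\mathfrak g_J$-module $M^\circ=U(\mathfrak n_J^-)v$. We claim that $M^\circ\cong M_J$. For $M=\Delta(\lambda)$ this is the PBW theorem. For $M=L(\lambda)$, note that each $e_i$ with $i\notin J$ kills $M^\circ$, because no element of $\lambda+\alpha_i+Q_J$ is $\le\lambda$. A vector of $M^\circ$ killed by $\mathfrak n_J^+$ is therefore killed by $\mathfrak n^+$, and so is a multiple of $v$. Hence $M^\circ$ is simple.

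It follows that $M_{\ge\mu}\cong(M_J)_{\ge\mu}$, and Step 1 gives
$$\operatorname{Ext}^d_{\mathbf O}(\Delta(\mu),M)\cong\operatorname{Ext}^d_{\mathbf O_J}(\Delta_J(\mu),M_J).\tag{2}$$

**Step 3: impose finiteness conditions.** We show that $\mathbf O$ and $\mathbf O_J$ in (2) can be replaced by $\bar{\mathcal O}$ and $\mathcal O_J$. In any abelian category, the description of derived morphisms as fractions gives
$$\operatorname{Ext}^d(X,Y)=\varinjlim_{R_\bullet\to X}H^d\operatorname{Hom}(R_\bullet,Y).$$
This is a filtered colimit over all left resolutions of $X$, not necessarily projective, and homotopy classes of maps between them over $X$. By cofinality, it suffices to show that every resolution $R_\bullet$ of $\Delta(\mu)$ in $\mathbf O$ receives such a map from a resolution with terms in $\mathcal F^\Delta$. Indeed, $\mathcal F^\Delta\subset\bar{\mathcal O}$, and the same argument applies to $\mathfrak g_J$, where $\mathcal F^\Delta_J\subset\mathcal O_J$.

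By local finiteness, choose a finite-dimensional $\mathfrak b$-submodule $V_0\subset R_0$ mapping onto $\Bbbk_\mu\subset\Delta(\mu)$. Inductively, choose a finite-dimensional $\mathfrak b$-submodule $V_{s+1}\subset R_{s+1}$ mapping onto the kernel of the differential (or augmentation) on $V_s$. Then $V_\bullet$ resolves $\Bbbk_\mu$. So $\operatorname{Ind}V_\bullet$ resolves $\Delta(\mu)$, and adjunction gives the required map $\operatorname{Ind}V_\bullet\to R_\bullet$. ∎

**Corollary (Nampaisarn's conjecture).** *Let $\mu$ be integral, regular and antidominant, and let $x,w$ be in the Weyl group, acting by $w\cdot\mu=w(\mu+\rho)-\rho$. With Ext taken in either $\mathbf O$ or $\bar{\mathcal O}$, the Kazhdan–Lusztig polynomial satisfies*
$$P_{x,w}(q)=\sum_{r\ge0}q^r\dim\operatorname{Ext}^{\ell(w)-\ell(x)-2r}(\Delta(x\cdot\mu),L(w\cdot\mu)).$$

*Proof.* Choose a finite $J$ whose Weyl group contains $x$ and $w$. The same formula in $\mathcal O_J$ is Vogan's form of the Kazhdan–Lusztig theorem [H, Theorem 8.11]. Apply Theorem A. ∎

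## 4. Proof of Theorem B

If $K$ is upper finite, then $U(\mathfrak b)v$ is finite-dimensional for every weight vector $v$ of a module in $\mathbf C[K]$. So $\mathbf O[K]=\mathbf C[K]$.

Let $\mathcal A'\subset\mathcal A$ be one of the three inclusions in the theorem. Let $\mathcal B'\subset\mathcal B$ be the categories of weight $\mathfrak b$-modules defined by the same conditions. Induction and restriction are exact adjoint functors between $\mathcal B$ and $\mathcal A$, and also between $\mathcal B'$ and $\mathcal A'$. For $\mathcal A'=\bar{\mathcal O}[K]$ this uses upper finiteness, which makes the sum
$$(\operatorname{Ind}V)_\nu=\bigoplus_{\kappa\in K,\ \kappa\ge\nu}N_{\nu-\kappa}\otimes V_\kappa$$
finite.

**The category $\mathcal B'$ is extension full in $\mathcal B$.** In part 1 this is Lemma 2. In part 2, embed $V\in\mathcal B'$ in the sum $\hat V$ of the weight spaces of the coinduced module $\operatorname{Hom}_{U(\mathfrak h)}(U(\mathfrak b),V)$. We have
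$$\hat V_\nu=\prod_{\kappa\in K,\ \kappa\ge\nu}\operatorname{Hom}_\Bbbk\big(U(\mathfrak n^+)_{\kappa-\nu},V_\kappa\big),$$
so $\hat V\in\mathcal B'$. On weight modules, the functor $\operatorname{Hom}_{\mathfrak b}(-,\hat V)=\operatorname{Hom}_{\mathfrak h}(-,V)$ is exact. Thus every object of $\mathcal B'$ has a resolution by objects injective in both $\mathcal B'$ and $\mathcal B$, which proves the claim.

**Transfer to $\mathfrak g$.** Fix $Y\in\mathcal A'$, and consider the natural maps
$$c^d_X:\operatorname{Ext}^d_{\mathcal A'}(X,Y)\to\operatorname{Ext}^d_{\mathcal A}(X,Y),\qquad X\in\mathcal A'.$$
By Lemma 1 and the claim, they are all bijective when $X$ is induced from $\mathcal B'$. For arbitrary $X$, the counit gives an exact sequence $0\to Z\to P\to X\to0$ in $\mathcal A'$, with $P=\operatorname{Ind}(X|_{\mathfrak b})$.

We argue by induction on $d$, the case $d=0$ being clear. Compare the exact sequences
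$$\operatorname{Ext}^{d-1}(P,Y)\to\operatorname{Ext}^{d-1}(Z,Y)\to\operatorname{Ext}^{d}(X,Y)\to\operatorname{Ext}^{d}(P,Y)\to\operatorname{Ext}^{d}(Z,Y)$$
in the two categories. The first, second and fourth comparison maps are bijective, so $c^d_X$ is injective. Since $X$ was arbitrary, $c^d_Z$ is injective too. The five lemma now shows that $c^d_X$ is bijective. ∎

**Remark.** If $I$ is infinite, $\mathbf O$ itself is not extension full in $\mathbf C$. Let $V$ have a basis consisting of $v$, of weight $0$, and vectors $v_i=e_iv$ for $i\in I$, with $\mathfrak n^+v_i=0$. Then
$$0\to\bigoplus_i\Delta(\alpha_i)\to\operatorname{Ind}V\to\Delta(0)\to0$$
has both ends in $\mathbf O$. Its middle term is not in $\mathbf O$, because $\dim U(\mathfrak b)v=\infty$. So the comparison map on $\operatorname{Ext}^1$ is not surjective. This answers [CP, Question 4.6.6(i)] negatively. It also shows that $\mathbf O$ is not closed under extensions in $\mathbf C$, contrary to [CP, Remark 4.1.3].

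## 5. Proof of Theorem C

Write $\nu'=-\nu-2\rho$. We construct an exact contravariant functor $D:\mathcal F^\Delta\to\mathcal F^\Delta$ with $D^2\cong\mathrm{id}$ and $D\Delta(\lambda)\cong\Delta(\lambda')$. The required equivalence is then $M\mapsto(DM)^\vee$.

We use one observation.

> (∗) If $\phi:X\to Y$ is a $\mathfrak b^-$-linear map of $\mathfrak g$-modules, then $[e_i,\phi]=e_i\circ\phi-\phi\circ e_i$ is $N$-linear.

Indeed, $[f_j,[e_i,\phi]]=[e_i,[f_j,\phi]]-\delta_{ij}[h_i,\phi]=0$.

**Definition of $D$.** Identify every Verma module with $N$ as a left $N$-module. Let $\sigma$ be the antipode of $N$, that is, the anti-automorphism equal to $-1$ on $\mathfrak n^-$. For $M\in\mathcal F^\Delta$, put
$$DM=\operatorname{Hom}_N(M,N),\qquad (u\cdot\phi)(m)=\phi(m)\,\sigma(u)\quad(u\in N).$$
The module $M$ has a finite $N$-basis of weight vectors. Hence $DM$ is free on the dual basis, and
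$$DM=\bigoplus_\nu\operatorname{Hom}_{\mathfrak b^-}(M,\Delta(\nu)).$$
The summand indexed by $\nu$ consists of those $\phi$ with $\phi(M_\kappa)\subset N_{\kappa-\nu}$ for all $\kappa$. Give this summand the weight $\nu'$. Then $f_j$ lowers weights by $\alpha_j$, so $DM$ is a weight $\mathfrak b^-$-module.

For $\phi\in\operatorname{Hom}_{\mathfrak b^-}(M,\Delta(\nu))$, define
$$E_i\phi=[e_i,\phi].$$
By (∗), this is an element of $DM$, and it has weight $\nu'+\alpha_i$. For a $\mathfrak g$-map $p$, the map $Dp:\phi\mapsto\phi\circ p$ commutes with $\mathfrak b^-$ and with all $E_i$. We will show that $DM$ is a $\mathfrak g$-module on which $e_i$ acts as $E_i$.

**Step 1: the commutator.** Right multiplication by $f_j$ is a $\mathfrak b^-$-map $r_j:\Delta(\nu)\to\Delta(\nu+\alpha_j)$. By (∗), the map $[e_i,r_j]:N\to N$ is $N$-linear. It sends $1$ to the scalar
$$\delta_{ij}(\nu+\alpha_i)(h_i)=\delta_{ij}(\nu(h_i)+2)=-\delta_{ij}\,\nu'(h_i),$$
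so it is multiplication by that scalar. If $\phi$ has weight $\nu'$, then $f_j\cdot\phi=-r_j\circ\phi$, and the Leibniz rule gives
$$E_i(f_j\cdot\phi)=-r_j\circ[e_i,\phi]-[e_i,r_j]\circ\phi=f_j\cdot E_i\phi+\delta_{ij}\,\nu'(h_i)\,\phi.\tag{3}$$
Thus $[E_i,f_j]=\delta_{ij}h_i$ on $DM$.

**Step 2: induced modules.** Let $V$ be a finite-dimensional weight $\mathfrak b$-module, and put $V'=V^*\otimes\Bbbk_{-2\rho}$. For $\xi\in V'$, define $\phi_\xi\in D(\operatorname{Ind}V)$ by $\phi_\xi(u\otimes v)=\xi(v)u$ for $u\in N$. Using dual bases, we see that
$$\operatorname{Ind}V'\to D(\operatorname{Ind}V),\qquad u\otimes\xi\mapsto u\cdot\phi_\xi\quad(u\in N),\tag{4}$$
is an isomorphism of $\mathfrak b^-$-modules. Since $e_i$ kills $1$ in every Verma module,
$$(E_i\phi_\xi)(1\otimes v)=-\xi(e_iv)=(e_i\xi)(v).$$
So (4) intertwines $e_i$ with $E_i$ on $1\otimes V'$. By (3) and induction on the length of a word in the $f_j$, it does so everywhere. Hence our operators make $D(\operatorname{Ind}V)$ a $\mathfrak g$-module, isomorphic to $\operatorname{Ind}V'$. In particular, $D\Delta(\lambda)\cong\Delta(\lambda')$.

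**Step 3: arbitrary modules.** Any $M\in\mathcal F^\Delta$ is finitely generated and locally $\mathfrak b$-finite. So there is a surjection $p:\operatorname{Ind}V\to M$ with $V$ finite-dimensional. The map $Dp$ embeds $DM$ in the $\mathfrak g$-module $D(\operatorname{Ind}V)$, compatibly with $\mathfrak b^-$ and the $E_i$. Since $\mathfrak b^-$ and the $e_i$ generate $\mathfrak g$, the image is a $\mathfrak g$-submodule. Thus our operators make $DM$ a $\mathfrak g$-module, and $D$ takes $\mathfrak g$-maps to $\mathfrak g$-maps.

Short exact sequences in $\mathcal F^\Delta$ split over $N$, so $D$ is exact. As it takes Verma modules to Verma modules, it preserves $\mathcal F^\Delta$.

**Step 4: biduality.** Define
$$\varepsilon_M:M\to D^2M,\qquad\varepsilon_M(m)(\phi)=\sigma(\phi(m)).$$
This map is natural and $N$-linear. It takes an $N$-basis to its double dual basis, so it is bijective.

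For $M=\operatorname{Ind}V$, two applications of (4) identify $\varepsilon_M$ with the map induced by the canonical $\mathfrak b$-isomorphism $V\to V''$. So it is $\mathfrak g$-linear in this case. For general $M$, take $p$ as in Step 3. Then $\varepsilon_M\circ p=D^2p\circ\varepsilon_{\operatorname{Ind}V}$ is $\mathfrak g$-linear. Since $p$ is surjective, $\varepsilon_M$ is $\mathfrak g$-linear. ∎

**Remark.** Our equivalence is isomorphic to the one in [CP]. Their semiregular bimodule $S$ satisfies $S\otimes_{U(\mathfrak g)}M=N^\circledast\otimes_NM$, where $\circledast$ denotes the graded dual. The pairing $\langle\phi,\psi\otimes m\rangle=\psi(\phi(m))$ gives a natural $N$-isomorphism
$$DM\cong(S\otimes_{U(\mathfrak g)}M)^\circledast.$$
For $M=\operatorname{Ind}V$, the definition of the left action on $S$ makes $S\otimes_{U(\mathfrak g)}M$ the graded module coinduced from the $\mathfrak b$-module $\Bbbk_{2\rho}\otimes V$. Under (4), our pairing is its standard $\mathfrak g$-invariant pairing with $\operatorname{Ind}V'$. So the isomorphism is $\mathfrak g$-linear for induced modules, and hence for all $M$ by the embedding in Step 3.

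## 6. Proof of Theorem D

The elements of $K$ are the weights $\lambda+\beta-\sum_{i\notin J}c_i\alpha_i$, where $\beta\in Q_J$ and the $c_i$ are nonnegative integers, almost all zero. Such a weight lies in $\Lambda$ exactly when all $c_i$ vanish. Hence $K\setminus\Lambda$ is an ideal, and $\mathfrak u$ kills $M_\Lambda$ for every $M\in\mathbf O[K]$. The exact functor $M\mapsto M_\Lambda$ kills $\mathbf O[K\setminus\Lambda]$, so it descends to the Serre quotient.

For $X\in\mathbf O_J[\Lambda]$, let $\mathfrak u$ act by zero and put
$$\operatorname{Ind}_JX=U(\mathfrak g)\otimes_{U(\mathfrak g_J\oplus\mathfrak u)}X.$$
This is a quotient of $\operatorname{Ind}(X|_{\mathfrak b})$, so it lies in $\mathbf O[K]$. By the PBW theorem, $(\operatorname{Ind}_JX)_\Lambda=X$.

It follows that the natural map $\operatorname{Ind}_J(M_\Lambda)\to M$ is bijective on all weight spaces with weights in $\Lambda$. Its kernel and cokernel lie in $\mathbf O[K\setminus\Lambda]$, so it is an isomorphism in the quotient. The two functors are therefore mutually inverse. Finally, $\operatorname{Ind}_J\Delta_J(\mu)\cong\Delta(\mu)$ by transitivity of induction. ∎
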